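# Products of $k$ integers avoiding perfect $d$-th powers, for all $k<d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_{k,d}(n)$ be the largest size of a subset of $\{1,\dots,n\}$ in which no product of $k$ distinct elements is a $d$-th power. Fleiner, Juhász, Kövér, Pach and Sándor asked whether $n-F_{k,d}(n)\asymp n^{k/d}$ for $1<k<d$. Yang and Zhao settled $k=2$. We settle every case: the answer is yes only for $(k,d)=(2,3)$. For $k\ge3$ and $d\ge\max(k+2,1.3k)$ we prove
$$n-F_{k,d}(n)\asymp n^{k/d}(\log n)^{\Gamma-2}(\log\log n)^{-1/2},$$
where $\Gamma$ is the growth constant of the $k$-coloured sum-free problem modulo $d-k+1$. We also find the exponent of $\log n$ when $d=k+1$, and sharpen the Yang–Zhao formula to one with a power-saving error term.

## 1. Introduction

Fix $2\le k<d$. Let $f_{k,d}(n)\le F_{k,d}(n)$ be the analogue of $F_{k,d}(n)$ in which the $k$ factors need not be distinct. Implied constants may depend on $k$, $d$ and other fixed parameters, and $n$ is large.

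### Previous results

The square case was introduced by Erdős, Sárközy and Sós [4]. Fleiner, Juhász, Kövér, Pach and Sándor [5, Problem 34] asked whether
$$n^{k/d}\ll n-F_{k,d}(n)\le n-f_{k,d}(n)\ll n^{k/d}\qquad(1<k<d),\tag{1.1}$$
and proved this for $(k,d)=(2,3)$. Yang and Zhao [12, Theorem 1.2] proved
$$n-F_{2,d}(n)\sim n-f_{2,d}(n)\sim C_d\,n^{2/d}(\log n)^{d-3}\tag{1.2}$$
with an explicit $C_d>0$. Their proof splits the graph of forbidden pairs into complete bipartite graphs and cliques, which is special to $k=2$.

For $3\le k<d$, I know of no case in which (1.1) has been decided. The best bound I know comes from the count of all solutions by de la Bretèche, Kurlberg and Shparlinski [2, Theorem 2.1]. It gives
$$n-f_{k,d}(n)\ll n^{k/d}(\log n)^{\binom{k+d-1}{d}-k}.$$

### New results

For $k\ge3$ put
$$r=d-k,\qquad \rho=\frac rk,\qquad \Gamma=\min_{0<t<1}\frac{1+t+\dots+t^{r}}{t^{\rho}}.$$
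This is the constant $\Gamma_{r+1,k}$ of Lovász and Sauermann [9].

**Theorem 1.** *Let $3\le k<d$, and let $E(n)$ be either $n-F_{k,d}(n)$ or $n-f_{k,d}(n)$.*

1. *There is $C=C(k,d)$ such that*
$$\frac{n^{k/d}}{(\log n)^{C}}\ll E(n)\ll \frac{n^{k/d}(\log n)^{\Gamma-2}}{\sqrt{\log\log n}}.$$
2. *If $\Gamma\ge2$, which holds whenever $d\ge\max(k+2,1.3k)$, then*
$$E(n)\asymp \frac{n^{k/d}(\log n)^{\Gamma-2}}{\sqrt{\log\log n}}.$$
3. *If $d=k+1$, put $\sigma=\frac{k-2}{(k-1)\log(k-1)}$ and $\beta_k=k(1-\sigma+\sigma\log\sigma)$. Then, for some $C=C(k)$,*
$$\frac{n^{k/d}}{(\log n)^{\beta_k}(\log\log n)^{C}}\ll E(n)\ll\frac{n^{k/d}}{(\log n)^{\beta_k}}.$$

For example,
$$n-F_{3,4}(n)=\frac{n^{3/4}}{(\log n)^{0.1291\ldots+o(1)}},\qquad n-F_{3,5}(n)\asymp\frac{n^{3/5}(\log n)^{0.7551\ldots}}{\sqrt{\log\log n}}.$$
In the second formula $\Gamma=2.7551\ldots$ is the Ellenberg–Gijswijt cap set constant [3].

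Theorem 1 and (1.2) answer the problem completely.

**Corollary 2.** *The estimate (1.1) holds if and only if $(k,d)=(2,3)$. For $k\ge3$, the ratio $E(n)/n^{k/d}$ tends to infinity if $\Gamma>2$, and to zero if $\Gamma\le2$.*

We also strengthen (1.2) itself.

**Theorem 3.** *For $d\ge3$ there are $\vartheta>0$ and polynomials $P_d,\widetilde P_d$, of degree $d-3$ and leading coefficient $C_d$, such that*
$$n-F_{2,d}(n)=n^{2/d}P_d(\log n)+O(n^{2/d-\vartheta}),\qquad n-f_{2,d}(n)=n^{2/d}\widetilde P_d(\log n)+O(n^{2/d-\vartheta}).$$

These results determine the exponent of $\log n$ for every $d>k$ when $k\le6$. When $d\ge k+2$ and $\Gamma<2$, which forces $k\ge7$ and $d<1.3k$, Theorem 1 only bounds that exponent. No leading constant is claimed for $k\ge3$.

**Sources of ideas.** Splitting according to the number of prime factors goes back to Erdős's work on the multiplication table, and is used in [4, 5]. The lower bounds use a random solution with well-spread coordinates, as in Tao [11]. The second moment is organised by flags of subspaces, as in Ford, Green and Koukoulopoulos [7]; see also Ford [6].

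### Notation

Until Section 6 we assume $k\ge3$. Put $X=n^{k/d}$ and $\mathcal L=\log\log n$. Write $\operatorname{rad}(a)$ for the product of the distinct primes dividing $a$, and $\omega(a)$ for their number. Let
$$T=\{\mathbf m\in\mathbb Z_{\ge1}^k:\ m_1+\dots+m_k=d\}.$$
The coordinates of vectors in $T$ lie in $\{1,\dots,r+1\}$.

The function defining $\Gamma$ tends to infinity at $0$. At $1$ it has value $r+1$ and positive derivative. So its minimum is attained at some $z\in(0,1)$, and $\Gamma<r+1$. Its derivative vanishes at $z$, so the probability distribution
$$\nu_j=z^{j-\rho}/\Gamma\qquad(0\le j\le r)$$
has mean $\rho$, and hence entropy $\log\Gamma$. Entropy, denoted by $H$, uses natural logarithms.

## 2. Upper bounds

The Hardy–Ramanujan inequality [8] states that, for $V\ge2$, $m\ge1$ and an absolute constant $c\geq 1$,
$$\#\{v\le V:\omega(v)=m\}\ll\frac V{\log V}\,\frac{(\log\log V+c)^{m-1}}{(m-1)!}.$$
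For fixed $\mu>0$ it gives
$$\sum_{v\le V}\mu^{\omega(v)}\ll V(\log V)^{\mu-1}.\tag{2.1}$$
Now let $\mu>1$ and $2\le V\le2n$. Since $u^j/j!\ll e^u/\sqrt u$, it also gives
$$\#\{v\le V:\omega(v)=m\}\ll\mu^{-m}V(\log n)^{\mu-1}\mathcal L^{-1/2},$$
which holds trivially for $m=0$ too. Summing a geometric series, we get, uniformly in $t>0$,
$$\#\{v\le V:\mu^{\omega(v)}\ge t\}\ll t^{-1}V(\log n)^{\mu-1}\mathcal L^{-1/2}.\tag{2.2}$$
By its Euler product,
$$\sum_{a\ge1}\frac1{\operatorname{rad}(a)\,a^{\varepsilon}}<\infty\qquad(\varepsilon>0).\tag{2.3}$$

### 2.1. The structure of a solution

A *solution* is a tuple of positive integers $a_1,\dots,a_k\le n$, not necessarily distinct, with $a_1\cdots a_k=x^d$. Thus $x\le X$. To bound $n-f_{k,d}(n)$, we construct a small set meeting every solution.

Call a prime $p\mid x$ *regular* if $(v_p(a_i))_i\in T$. Write $x=yw$, where $y$ is the product of the regular primes. Then $(y,w)=1$. Write $a_i=b_ic_i$, where $b_i$ is the part of $a_i$ composed of regular primes, so that $\prod_i c_i=w^d$.

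The integers $U_i=x/\operatorname{rad}(a_i)$ satisfy
$$w\le U_1\cdots U_k.\tag{2.4}$$
Indeed, let $p^l\Vert w$. If $l=1$, then $p$ fails to divide some $a_i$, so $p\mid U_i$. If $l\ge2$, then $v_p(\prod_i U_i)\ge k(l-1)\ge l$. Also, since $x^d\le a_in^{k-1}$,
$$1\le U_i\le U(a_i),\qquad\text{where } U(a)=\frac{X(a/n)^{1/d}}{\operatorname{rad}(a)}.\tag{2.5}$$

Let $\delta=1/(2d^3)$ and $\mathcal C_0=\{a\le n:\operatorname{rad}(a)\le Xn^{-\delta}\}$. By (2.3), $|\mathcal C_0|\ll Xn^{-\delta/2}$.

For a solution avoiding $\mathcal C_0$ we have $x\ge Xn^{-\delta}$ and $U_i\le n^\delta$. Hence $a_i\ge n^{1-d\delta}$ and $w\le n^{k\delta}$. Therefore
$$\frac{b_i}y\ge \frac{a_i}{w^dX}\ge n^{1/d-d(k+1)\delta}\ge n^{1/(2d)}.\tag{2.6}$$

### 2.2. A weighted cover

Fix positive weights $\mu_1,\dots,\mu_{r+1}$ with $\mu_1>1$, and let $\Lambda=\sum_j\mu_j$. For a solution put
$$\Theta=\prod_{p\mid y}\prod_{i=1}^k\mu_{v_p(a_i)}.$$

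**Lemma 4.** *For every $Y>0$ there is a set of size $O\big(Y^{-1}X(\log n)^{\Lambda-2}\mathcal L^{-1/2}\big)$ which meets every solution that avoids $\mathcal C_0$ and satisfies $\Theta w^{1/8}\ge Y^k$.*

*Proof.* Write $a=a'a''$, where $a''$ is the product of the prime powers $p^v\Vert a$ with $v>r+1$. Put $g(a)=\prod_{p\mid a'}\mu_{v_p(a)}$.

For a solution, $\prod_i a_i''$ divides $w^d$. Also $\prod_i g(a_i)\ge c_0^{\omega(w)}\Theta\gg w^{-1/8}\Theta$ for a constant $c_0>0$. By (2.4),
$$\prod_{i=1}^k g(a_i)\,U_i^{1/2}(a_i'')^{-1/(4d)}\gg\Theta w^{1/8}.$$
Since $a_i'/\operatorname{rad}(a_i')\ge b_i/y$, it follows from (2.5) and (2.6) that each solution in question contains an $a\le n$ with
$$U(a)\ge1,\qquad \frac{a'}{\operatorname{rad}(a')}\ge n^{1/(2d)},\qquad g(a)\gg Y(a'')^{1/(4d)}U(a)^{-1/2}.\tag{2.7}$$
We count these $a$.

Fix $a''$ and integers $\alpha,\beta\ge0$, and consider those $a$ with $a\asymp2^{-\alpha}n$ and $U(a)\asymp2^\beta$. Then
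$$\operatorname{rad}(a')\asymp R:=\frac{X2^{-\alpha/d-\beta}}{\operatorname{rad}(a'')},\qquad g(a)\gg t:=Y(a'')^{1/(4d)}2^{-\beta/2}.$$
Write $a'=\prod_{j=1}^{r+1}v_j^{\,j}$ with the $v_j$ squarefree and pairwise coprime, so that $g(a)=\prod_j\mu_j^{\omega(v_j)}$. Split into boxes $2^{l_j}\le v_j<2^{l_j+1}$, where $0\le l_j\le\log_2n$. Apply (2.2) to $v_1$, and then (2.1) to the other variables. A box contributes
$$\ll t^{-1}R\,(\log n)^{\mu_1-1}\mathcal L^{-1/2}\prod_{j\ge2}(1+l_j)^{\mu_j-1}.$$

By the middle condition in (2.7), some $j_0\ge2$ has $l_{j_0}\asymp\log n$. The sums $\sum l_j$ and $\sum jl_j$ are fixed up to $O(1)$. So the other indices determine $l_1$ and $l_{j_0}$ up to $O(1)$. Since $\sum_{l\le\log_2n}(1+l)^{\mu_j-1}\ll(\log n)^{\mu_j}$, all the boxes together contribute
$$\ll t^{-1}R(\log n)^{\Lambda-2}\mathcal L^{-1/2}=\frac{X(\log n)^{\Lambda-2}}{Y\sqrt{\mathcal L}}\cdot\frac{2^{-\alpha/d-\beta/2}}{\operatorname{rad}(a'')(a'')^{1/(4d)}}.$$
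The sum over $\alpha,\beta,a''$ converges by (2.3). ∎

**The upper bound in Theorem 1(1).** Take $\mu_j=z^{j-d/k}$. Then $\mu_1>1$, $\Lambda=\Gamma$, and $\Theta=1$ for every solution. Apply Lemma 4 with $Y=1$, and add $\mathcal C_0$ to the resulting set. ∎

**The upper bound in Theorem 1(3).** Here $r=1$. Take $\mu_1=(k-1)\sigma$ and $\mu_2=\sigma$. The inequalities $\sqrt u<(u-1)/\log u<u$ for $u>1$ give $(k-1)^{-1/2}<\sigma<1$. Hence $\mu_1>1$ and
$$\kappa:=\mu_1^{k-1}\mu_2=\sigma^k(k-1)^{k-1}>1.$$
We have $\Theta=\kappa^{\omega(y)}$, $\Lambda=k\sigma$ and $\sigma\log\kappa=k\sigma\log\sigma+k-2$. With $Y=\kappa^{\sigma\mathcal L}$, the set in Lemma 4 therefore has size $O(X(\log n)^{-\beta_k})$.

The solutions meeting neither this set nor $\mathcal C_0$ satisfy $\kappa^{\omega(y)}w^{1/8}<\kappa^{k\sigma\mathcal L}$. Raising this to the power $\log(1/\sigma)/\log\kappa$ gives, for a fixed $\varepsilon>0$,
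$$1\le\sigma^{\omega(y)-k\sigma\mathcal L}\,w^{-\varepsilon}.$$
Write $a_i=c_iyu_i$. Then $y=u_1\cdots u_k$, and $u_i\ge n^{1/(2d)}$ by (2.6).

Fix $w$, the $c_i$, and integers $\alpha_i\ge0$ with $a_i\asymp2^{-\alpha_i}n$. Then $y\asymp2^{-\sum\alpha_i/d}X/w$, and each $u_i$ is determined up to a bounded factor. Apply (2.1) to each $u_i$ and sum over the $\alpha_i$. With $\tau_k$ the $k$-fold divisor function, the number of remaining solutions is
$$\ll\sigma^{-k\sigma\mathcal L}X(\log n)^{k(\sigma-1)}\sum_{w\ge1}\frac{\tau_k(w^d)}{w^{1+\varepsilon}}\ll X(\log n)^{-\beta_k}.$$
Delete one element from each of them. ∎

## 3. An entropy criterion for lower bounds

Let $\lambda=(\lambda_{\mathbf m})$ be a nonzero finite measure on $T$ that is invariant under permutations of coordinates. Call the elements of its support *marks*. Put
$$\Lambda=\lambda(T),\qquad \mu_j=\lambda\{\mathbf m:m_1=j\},\qquad D=\sum_{\mathbf m}\lambda_{\mathbf m}\log\frac{\mu_{m_1}}{\lambda_{\mathbf m}},\qquad h=k-2.$$
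Thus $D=\Lambda H(\mathbf m\mid m_1)$ when $\mathbf m$ has law $\lambda/\Lambda$.

**Proposition 5.**

(a) *If $D\ge h$, then $n-F_{k,d}(n)\gg X(\log n)^{\Phi-2}\mathcal L^{-O(1)}$, where $\Phi=\sum_j(\mu_j-\mu_j\log\mu_j)$.*

(b) *If $D>h$ and $\mu_j=z^{j-d/k}$ for $1\le j\le r+1$, then $n-F_{k,d}(n)\gg X(\log n)^{\Gamma-2}\mathcal L^{-1/2}$.*

The proof occupies the rest of this section, in which we assume $D\ge h$.

### 3.1. Subspaces

Let $W=\{\mathbf v\in\mathbb R^k:v_1=0,\ \sum v_i=0\}$. It has dimension $h$, and it is irreducible under permutations of the last $k-1$ coordinates. For a subspace $V\subseteq W$ put
$$D(V)=\sum_{\mathbf m}\lambda_{\mathbf m}\log\frac{\mu_{m_1}}{\lambda(\mathbf m+V)}=\Lambda H(\mathbf m\bmod V\mid m_1).$$
An entropy inequality of the following type is also central in [9].

**Lemma 6.** $D(V)\ge (D/h)\operatorname{codim}_WV$.

*Proof.* Let $\psi(V)=D(V)-(D/h)\operatorname{codim}_WV$. The pair $(\mathbf m\bmod V,\ \mathbf m\bmod V')$ carries the same information as $\mathbf m\bmod (V\cap V')$, and each member of the pair determines $\mathbf m\bmod(V+V')$. Submodularity of entropy therefore gives
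$$\psi(V\cap V')+\psi(V+V')\le\psi(V)+\psi(V').$$
The function $\psi$ takes finitely many values, and this inequality shows that a sum of minimisers is a minimiser. So there is a unique minimiser of largest dimension. It is invariant under permutations of the last $k-1$ coordinates, so it equals $0$ or $W$. Finally, $\psi(0)=\psi(W)=0$. ∎

### 3.2. A random solution

For $t>0$, let $p(t)$ be the least prime $p$ with $\sum_{q\le p}1/q\ge t$, the sum being over primes. Each prime $p$ corresponds to an interval of length $1/p$. Mertens' theorem gives $\log p(t)\asymp e^t$. By Chebyshev's bound, for every integer $l\ge1$ and every interval $I$ of length $O(1)$,
$$\operatorname{meas}\{t\in(l-1,l]:\log p(t)\in I\}\ll e^{-l}.\tag{3.1}$$

Take integers $1\le t_0<L$, and put $\ell=L-t_0$. Let $\Pi$ be a Poisson process on $(t_0,L]\times T$ with intensity $dt\otimes\lambda$. Define
$$y=\prod_{(t,\mathbf m)\in\Pi}p(t),\qquad b_i=\prod_{(t,\mathbf m)\in\Pi}p(t)^{m_i},\qquad \mathbf S=\sum_{(t,\mathbf m)\in\Pi}(k\mathbf m-d\mathbf 1).$$
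Then $\prod_i b_i=y^d$ and $y\le b_i\le y^{r+1}$.

Call $\Pi$ *admissible* if $y$ is squarefree and $y\le n^{1/(3d)}$. Given $0<\gamma\le1$, call $\Pi$ *$K$-rich* if, for every mark $\mathbf m$ and every $t\in[t_0,L]$,
$$\#\{t'>t:(t',\mathbf m)\in\Pi\}\ge\gamma\lambda_{\mathbf m}(L-t)-K.$$

For admissible $\Pi$ put $Q_i=n^{1/d}(y/b_i)^{1/r}$. Then $Q_i\ge n^{2/(3d)}$ and $\prod_i Q_i=X/y$. Choose a tuple of distinct primes $q_i\in(Q_i/2,Q_i]$ uniformly at random. There are $\gg X/(y(\log n)^k)$ such tuples. Set
$$a_i=b_i\,q_i^{\,r}\,q_1\cdots q_k.$$
These integers are at most $n$, and their product is $(yq_1\cdots q_k)^d$. They are distinct, because $q_i^2$ divides only $a_i$.

Let $\mathcal C$ be the complement in $\{1,\dots,n\}$ of an extremal set for $F_{k,d}(n)$. It contains one of the $a_i$. Let $G$ be an event depending on $\Pi$, invariant under permutations of coordinates, on which $\Pi$ is admissible and $K$-rich. By symmetry and Cauchy–Schwarz,
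$$\mathbb P(G)^2\le k^2\,\mathbb P(G,\ a_1\in\mathcal C)^2\le k^2|\mathcal C|\sum_a\mathbb P(G,\ a_1=a)^2.\tag{3.2}$$

The last sum is the probability that two independent copies of the construction both satisfy $G$ and have $a_1=a_1'$. Separating primes at $n^{1/(3d)}$, this forces $b_1=b_1'$, $y=y'$, $q_1=q_1'$ and $\{q_2,\dots,q_k\}=\{q_2',\dots,q_k'\}$. At the cost of a factor $(k-1)!$, we may assume that $q_i=q_i'$ for all $i$. This requires
$$|\log b_i-\log b_i'|\le r\qquad(1\le i\le k).\tag{3.3}$$
Given the two processes, the probability that all $q_i=q_i'$ is $O(y(\log n)^k/X)$.

Let $A_b$ be the event that $y$ is squarefree and $b_1=b$. Then
$$\operatorname{rad}(b)\,\mathbb P(A_b)\le e^{-\Lambda\ell}\prod_{p\mid b}\mu_{v_p(b)}.$$
Let $g_*$ be the largest value of $\prod_{(t,\mathbf m)\in\Pi}\mu_{m_1}$ on $G$. The sum in (3.2) is therefore
$$\ll\frac{(\log n)^k}{X}\,e^{-\Lambda\ell}g_*\sum_b\mathbb P(A_b)\,\mathbb P\big(G,\ G',\ (3.3)\ \big|\ A_b,A_b'\big).$$

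Conditionally on $A_b$, the marks at the primes $p\mid b$ are independent. The mark at $p$ has law $\lambda_{\mathbf m}/\mu_{v_p(b)}$ on $\{m_1=v_p(b)\}$. So we may generate the marks of the second copy as follows. Give each point $(t,\mathbf m)$ of $\Pi$, independently, a second mark $\mathbf m'$ with $m_1'=m_1$, chosen with probability $\lambda_{\mathbf m'}/\mu_{m_1}$. This produces a Poisson process $\Xi$ of triples $(t,\mathbf m,\mathbf m')$. Define $b_i'$ and $\mathbf S'$ from the second marks.

Let $\mathcal Q$ be the probability, for $\Xi$, that $\Pi$ is $K$-rich and (3.3) holds. The sum over $b$ is at most $\mathcal Q$, so
$$|\mathcal C|\gg\frac{Xe^{\Lambda\ell}}{(\log n)^k}\cdot\frac{\mathbb P(G)^2}{g_*\,\mathcal Q}.\tag{3.4}$$
If $\mathbf S=0$ on $G$, we may replace $\mathcal Q$ by the probability $\mathcal Q_0$ of the same event with the extra condition $\mathbf S=\mathbf S'=0$.

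### 3.3. The collision probability

When $t_0\le L/4$, call $(t_0,L/2]$ and $(L/2,L]$ the lower and upper *halves*. We use the following fact.

**(AC)** *The contribution of either half to $\mathbf S$ takes any given value with probability $O(L^{-(k-1)/2})$. Its contribution to $(\mathbf S,\mathbf S')$ takes any given value with probability $O(L^{-(2k-3)/2})$.*

To prove this, note that $D>0$, so two distinct marks have the same first coordinate. By irreducibility, the vectors $k\mathbf m-d\mathbf 1$ span the whole sum-zero hyperplane, and the differences $\mathbf m-\mathbf m'$ with $m_1=m_1'$ span $W$. Hence the vectors $(k\mathbf m-d\mathbf 1,\ k\mathbf m'-d\mathbf 1)$ with $m_1=m_1'$ span a space of dimension $2k-3$. In either case, select a basis from these vectors and condition on the numbers of points of all other types. The remaining counts are then prescribed. They are independent Poisson variables with means $\asymp L$, so each takes its prescribed value with probability $O(L^{-1/2})$.

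**Lemma 7.** *Suppose $\gamma D=(1+\eta)h$ with $\eta\ge0$. Then $\mathcal Q\ll_K e^{-h\ell}L^h$. If moreover $\eta>0$ and $t_0\le L/4$, then $\mathcal Q_0\ll_K e^{-h\ell}L^{-(2k-3)/2}$.*

*Proof.* Scan $\Xi$ in decreasing order of $t$. Call a point a *pivot* if its difference $\mathbf m-\mathbf m'$ is outside the span of the earlier differences. Let the pivots have positions $t_1>\dots>t_s$ and differences $\Delta_1,\dots,\Delta_s$, where $0\le s\le h$. Put $l_j=\lceil t_j\rceil$ for $j\le s$, and $l_j=t_0$ for $s<j\le h$. For $t_0<t\le L$ define
$$V(t)=\operatorname{span}\{\Delta_j:j\le s,\ l_j\ge t\}.$$
Then $\operatorname{codim}_WV(t)=\#\{j\le h:l_j<t\}$.

If $\Pi$ is $K$-rich, then the configuration left after removing the pivots has the following property:

> $\mathcal E$: it is $(K+h)$-rich, and each of its points $(t,\mathbf m,\mathbf m')$ has $\mathbf m-\mathbf m'\in V(t)$.

Fix $s$, the marks of the pivots, and the $l_j$. We use the Mecke formula for a Poisson process with intensity measure $\iota$:
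$$\mathbb E\sum_{\zeta_1,\dots,\zeta_s\in\Xi\text{ distinct}}\Psi(\boldsymbol\zeta,\Xi\setminus\boldsymbol\zeta)=\int\mathbb E\,\Psi(\boldsymbol\zeta,\Xi)\,d\iota^{\otimes s}(\boldsymbol\zeta).$$
Given the other points, (3.3) confines $\sum_j\Delta_j\log p(t_j)$ to a box of bounded size. The $\Delta_j$ are linearly independent and come from a finite set. So each $\log p(t_j)$ is confined to an interval of length $O(1)$. By (3.1), the fixed data contribute to $\mathcal Q$ at most
$$O\big(e^{-l_1-\dots-l_s}\,\mathbb P(\Xi\text{ has property }\mathcal E)\big).\tag{3.5}$$

Given $\Pi$, the probability that all differences lie in the required subspaces is
$$\exp\Big(-\sum_{(t,\mathbf m)\in\Pi}\phi_{\mathbf m}(t)\Big),\qquad\text{where }\phi_{\mathbf m}(t)=\log\frac{\mu_{m_1}}{\lambda(\mathbf m+V(t))}.$$
On $(t_0,L]$, each $\phi_{\mathbf m}$ is a combination of the functions $\mathbf 1_{t>l_j}$ with bounded nonnegative coefficients. So if $\Pi$ is $(K+h)$-rich, Lemma 6 gives
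$$\sum_{(t,\mathbf m)\in\Pi}\phi_{\mathbf m}(t)\ge\gamma\int_{t_0}^LD(V(t))\,dt-O_K(1)\ge(1+\eta)\sum_{j=1}^h(L-l_j)-O_K(1).$$
Since $e^{-l_1-\dots-l_s}\le e^{ht_0}e^{-l_1-\dots-l_h}$, the contribution (3.5) is
$$\ll_K e^{-h\ell}\exp\Big(-\eta\sum_{j=1}^h(L-l_j)\Big).\tag{3.6}$$
There are $O(L^h)$ choices of the data. This proves the first claim.

For $\mathcal Q_0$, the data with $l_h<L/2$ contribute $O_K(e^{-h\ell}L^he^{-\eta L/2})$, which is acceptable. Suppose that $l_h\ge L/2$. Then all $\phi_{\mathbf m}$ vanish on the lower half, so our bound for the probability of $\mathcal E$ used only conditions on the upper half. Given the upper half and the marks of the pivots, the equation $\mathbf S=\mathbf S'=0$ prescribes the contribution of the lower half. By (AC), we gain a factor $L^{-(2k-3)/2}$ in (3.6). The sum over the $l_j$ is bounded because $\eta>0$. ∎

### 3.4. Proof of Proposition 5(a)

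Take $\gamma=K=1$, $t_0=\lceil\log\mathcal L\rceil$ and $L=\lfloor\mathcal L-2\log\mathcal L\rfloor$. Let $G$ be the event that $\Pi$ is admissible, is $1$-rich, and has exactly $\lceil\lambda_{\mathbf m}\ell\rceil$ points with each mark $\mathbf m$.

By Stirling's formula, these counts occur with probability at least $\mathcal L^{-O(1)}$. Given the counts, the positions are independent and uniform. The order statistics of $N$ uniform points of $[0,1]$ satisfy $u_{(j)}\le j/N$ for all $j$ with probability $(N+1)^{N-1}/N^N\ge1/N$. This is the classical count of parking functions. When it happens, at least $Nu-1$ of the points are less than $u$, for each $u\in[0,1]$. Apply this to the points $(L-t)/\ell$ of each mark. We find that $\Pi$ has the required counts and is $1$-rich with probability at least $\mathcal L^{-O(1)}$.

With these counts, $\log y\ll\mathcal Le^L=o(\log n)$. The unconditional probability that $y$ is not squarefree is $\ll\sum_{p\ge p(t_0)}p^{-2}\ll e^{-c\mathcal L}$ for some $c>0$. Hence $\mathbb P(G)\ge\mathcal L^{-O(1)}$.

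Finally, $g_*\ll\exp(\ell\sum_j\mu_j\log\mu_j)$ and $\ell=\mathcal L+O(\log\mathcal L)$. The result follows from (3.4) and Lemma 7, since $h-k=-2$. ∎

### 3.5. Proof of Proposition 5(b)

Choose $\gamma<1$ with $\gamma D>h$. Let $K$ be a large integer, and put $t_0=K$ and $L=\lfloor\mathcal L\rfloor-K$. Let $G$ be the event that $\Pi$ is admissible, is $K$-rich, and has $\mathbf S=0$. On $G$ we have $\prod\mu_{m_1}=z^{S_1/k}=1$, so $g_*=1$.

We claim that, for a suitable $K$,
$$\mathbb P(G)\gg L^{-(k-1)/2}.\tag{3.7}$$
In proving this, constants are independent of $K$, and $n$ is large in terms of $K$.

Let $M$ be the number of marks. The integer vectors $(N_{\mathbf m})$ with $\sum N_{\mathbf m}(k\mathbf m-d\mathbf 1)=0$ form a fixed lattice of rank $M-k+1$. By symmetry it contains $(\lfloor\lambda_{\mathbf m}\ell\rfloor)_{\mathbf m}$. There are $\gg L^{(M-k+1)/2}$ lattice points within distance $\sqrt L$ of this point. Each is the vector of counts of $\Pi$ with probability $\gg L^{-M/2}$. Thus $\mathbb P(\mathbf S=0)\gg L^{-(k-1)/2}$.

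If an event $B$ depends only on one half, then (AC) gives
$$\mathbb P(B,\ \mathbf S=0)\ll\mathbb P(B)L^{-(k-1)/2}.\tag{3.8}$$
The other conditions in $G$ can fail in three ways.

* **$\Pi$ is not $K$-rich.** Then, for some mark $\mathbf m$ and some integer $0\le u\le\ell$, the interval $(L-u,L]$ has fewer than $\gamma\lambda_{\mathbf m}(u+1)-K$ points with that mark. By Chernoff's bound this has probability $O(e^{-c(u+K)})$ for some $c>0$. The events with $u\le L/2$ depend only on the upper half and have total probability $O(e^{-cK})$. The others have total probability $O(e^{-cL/2})$.
* **$y$ is not squarefree.** A repeated prime within the lower half has probability $O(1/p(K))$. Any other repeated prime is at least $p(L/2)$, and this has probability $O(1/p(L/2))$.
* **$y>n^{1/(3d)}$.** Then one half contributes more than $(\log n)/(6d)$ to $\log y$. Since $\mathbb E\log y\ll e^L\le e^{-K}\log n$, this has probability $O(e^{-K})$ for each half.

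By (3.8), for $K$ large these failures remove at most half the probability of $\{\mathbf S=0\}$. This proves (3.7).

Fix such a $K$. Then $e^\ell\asymp\log n$ and $\Lambda=\Gamma$. Now (3.4) and Lemma 7 give
$$|\mathcal C|\gg X(\log n)^{\Gamma+h-k}\,L^{-(k-1)+(2k-3)/2}\asymp X(\log n)^{\Gamma-2}\mathcal L^{-1/2}.\qquad∎$$

## 4. A distribution with enough entropy

**Proposition 8.** *If $\Gamma\ge2$, there is an exchangeable random vector $\boldsymbol\xi\in\mathbb Z_{\ge0}^k$ with $\sum_i\xi_i=r$, whose coordinates have law $\nu$, and which satisfies*
$$\Gamma\,H(\boldsymbol\xi\mid\xi_1)>k-2.\tag{4.1}$$

Write $H_2$ for the binary entropy function. The distribution $\nu$ is a truncated geometric distribution, so its mean $\rho$ is at most $z/(1-z)$. Hence
$$z\ge\rho/(1+\rho).\tag{4.2}$$

### 4.1. The case $r\ge k$

Lovász and Sauermann [9, Theorem 1.4], extending a theorem of Pebody for $k=3$, proved the following. For all $k\ge3$ and $r\ge1$, there is an exchangeable vector of $k$ nonnegative integers with sum $r$ and marginal law $\nu$. We show that any such vector satisfies (4.1) when $r\ge k$.

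We have $\mathbb E(\xi_2\mid\xi_1=j)=(r-j)/(k-1)$. For $j>\rho$, Markov's inequality gives $\mathbb P(\xi_2<j\mid\xi_1=j)\ge\frac k{k-1}(1-\rho/j)$. By exchangeability,
$$\Gamma\,\mathbb P(\xi_1\ne\xi_2)\ge\frac{2k}{k-1}\,\Sigma,\qquad\text{where }\Sigma=\sum_{\rho<j\le r}z^{j-\rho}\Big(1-\frac\rho j\Big).\tag{4.3}$$

Every probability vector $(p_j)$ has entropy at least $2\log2\,(1-\sum p_j^2)$. Indeed, the standard inequality $H_2(p)\ge4\log 2\cdot p(1-p)$ shows that merging two atoms $a,b$ lowers the entropy by at least $4ab\log2$. It lowers $1-\sum p_j^2$ by $2ab$. Now merge atoms until one remains.

Condition on the first $k-m$ coordinates and on the multiset of the last $m$. Then $\xi_{k-m+1}$ is a uniformly chosen member of that multiset. It follows that
$$H(\xi_{k-m+1}\mid\xi_1,\dots,\xi_{k-m})\ge2\log2\cdot\frac{m-1}m\,\mathbb P(\xi_1\ne\xi_2).$$
By concavity of $(m-1)/m$, and since $k\geq 3$,
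$$\frac k{k-1}\sum_{m=2}^{k-1}\frac{m-1}m\ge\frac{k(k-2)}{2(k-1)}\Big(\frac12+\frac{k-2}{k-1}\Big)\ge\frac34(k-2).$$
The chain rule and (4.3) now give $\Gamma H(\boldsymbol\xi\mid\xi_1)\ge3\log2\,(k-2)\Sigma$. Since $1/(3\log2)<0.481$, it suffices to prove $\Sigma>0.481$.

If $k=r=3$, then $2z^3+z^2=1$. So $z>0.6$ and $\Sigma=z/2+2z^2/3>0.54$.

In every other case $\rho$ lies in one of the intervals in the table below, or in $(a,a+1]$ for an integer $a\ge3$. Let $\rho_1<\rho_2$ be the endpoints of that interval. Then $r=k\rho\ge3\rho_1+1$. With $z_1=\rho_1/(1+\rho_1)$, (4.2) gives
$$\Sigma\ge\sum_{\rho_2\le j\le3\rho_1+1}z_1^{\,j-\rho}(1-\rho/j).$$
As a function of $\rho$, the right side is an exponential times a positive affine function. It is therefore log-concave, and its minimum is at an endpoint. The endpoint values, rounded down, are:

| interval | value at $\rho_1$ | value at $\rho_2$ |
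|---|---|---|
| $[1,4/3]$ | 0.510 | 0.489 |
| $(4/3,5/3]$ | 0.692 | 0.610 |
| $(5/3,2]$ | 0.808 | 0.651 |
| $(2,3]$ | 0.847 | 0.605 |

For $(a,a+1]$ with $a\ge3$, we have $z_1^{2a}\le(3/4)^6<1/5$. Both endpoint values are at least
$$\frac1{3a+1}\sum_{i=1}^{2a}iz_1^i=\frac{a(a+1)}{3a+1}-az_1^{2a}\ge\frac a3+\frac16-\frac a5>0.56.$$
This proves (4.1) when $r\ge k$.

### 4.2. The case $r<k$

We first restrict the parameters.

* Since $2\le\Gamma<r+1$, we have $r\ge2$.
* Taking $t=1/2$ in the definition of $\Gamma$ gives $\Gamma<4$.
* We have $\rho>0.29$. Otherwise $t=2/9$ would give $\Gamma<\frac97(\frac92)^{0.29}<1.99$. By (4.2), $z>2/9$.
* We have $z<2/3$. Indeed, the mean of a truncated geometric distribution increases with its ratio. At ratio $2/3$ it is $14/19>2/3\ge\rho$ when $r=2$, and at least $66/65>\rho$ when $r\ge3$.

**Construction.** Choose a composition $\mathbf c=(c_1,\dots,c_N)$ of $r$ into positive parts, with probability proportional to
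$$\tfrac1N(1-z)^Nz^{r-N}\quad(N\ge2),\qquad\qquad(1-z)^2z^{r-1}\quad(N=1).$$
Place its parts, in order, in a uniformly random set of $N$ of the $k$ coordinates. Set the other coordinates to zero. The resulting vector $\boldsymbol\xi$ is exchangeable, because the probability of an outcome depends only on $N$.

For $j<r$, symmetry shows that the weighted number of parts equal to $j$ is
$$\sum_{\mathbf c:\,c_1=j}(1-z)^Nz^{r-N}=\sum_{N\ge2}\binom{r-j-1}{N-2}(1-z)^Nz^{r-N}=(1-z)^2z^{j-1}.$$
The last expression is also correct for $j=r$. So $\mathbb P(\xi_1=j)$ is proportional to $z^j$ for $1\le j\le r$. Since $\mathbb E\xi_1=\rho$, the marginal law is $\nu$.

We have
$$H(\boldsymbol\xi)=H(\mathbf c)+B,\qquad\text{where } B=\mathbb E\log\binom kN.$$

**The entropy of $\mathbf c$.** Encode $\mathbf c$ by $r-1$ bits which record its cuts. Condition on all the bits but one, and let $N$ be the number of parts when that cut is absent. The odds of absence to presence are $\frac{N+1}N\cdot\frac z{1-z}$ if $N\ge2$, and $2z$ if $N=1$. These odds lie in $[2/7,3]$. The chain rule gives
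$$H(\mathbf c)\ge(r-1)H_2(2/9)>0.529(r-1).\tag{4.4}$$

**The entropy of the positions.** Put $s=k-r$. We show that
$$B>s/2+0.17.\tag{4.5}$$
The law of $\xi_1-1$ given $\xi_1>0$ is the law of $\xi_1$ given $\xi_1<r$. So $\mathbb E(\xi_1\mid\xi_1>0)\le1+\rho$, and $\mathbb EN=k\,\mathbb P(\xi_1>0)\ge r/(1+\rho)$. Concavity of $N\mapsto\log\binom kN$, on $[0,r]$ and on $[1,r]$, gives
$$B\ge\frac1{1+\rho}\log\binom kr,\qquad B\ge(1-\theta)\log k+\theta\log\binom kr\ge\log k,\tag{4.6}$$
where $\theta=1-\frac{r^2}{(r-1)(r+k)}$.

*If $s\le2$*, then $B\ge\log(s+2)$ suffices.

*If $3\le s\le8$*, use the second bound in (4.6). For $(k,r)=(5,2)$ and $(10,3)$ it gives $B>1.90$ and $B>3.92$ respectively, which suffice. In all other cases $r\ge2$ and $\rho>0.29$ give the following lower bounds.

| $s$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $k\ge$ | 6 | 6 | 8 | 9 | 11 | 12 |
| $k\binom ks\ge$ | 120 | 90 | 448 | 756 | 3630 | 5940 |

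In these cases $r(s-2)\ge s$, so $\theta\ge1/2$. Each entry of the last row exceeds $e^{s+0.34}$, and (4.5) follows.

*If $s\ge9$*, use the first bound in (4.6) and the standard estimate $\binom kr\ge e^{kH_2(\rho)}/\sqrt{8k\rho(1-\rho)}$ [10, Ch. 10, Lemma 7]. It suffices to show that
$$s\,\frac{H_2(\rho)}{1-\rho}-\tfrac12\log(8\rho s)-(1+\rho)(s/2+0.17)>0.$$
The derivative of $H_2(\rho)/(1-\rho)$ is $-\log\rho/(1-\rho)^2\ge1$. So, for fixed $s\ge9$, the left side increases with $\rho\in[0.29,1)$. At $\rho=0.29$ it is at least $0.203s-\frac12\log(2.32s)-0.22$. This exceeds $0.08$ at $s=9$ and increases thereafter. Thus (4.5) holds in all cases.

**Conclusion.** Since $H(\xi_1)=\log\Gamma$, inequality (4.1) says that $H(\boldsymbol\xi)>R(\Gamma)$, where $R(u)=\log u+(k-2)/u$. By (4.4) and (4.5),
$$H(\boldsymbol\xi)>k/2+0.029r-0.359\ge k/2-0.301>R(2).$$
The function $R$ first decreases and then increases, so its maximum on an interval is at an endpoint. If $k\ge5$, then $2\le\Gamma<4$ and $R(4)<R(2)$. If $k\le4$, then $2\le\Gamma<k$ and $R(k)\le\log k+\frac12<H(\boldsymbol\xi)$, by (4.4) and (4.6). This proves Proposition 8. ∎

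## 5. Proof of Theorem 1

Section 2 proves the upper bounds for $n-f_{k,d}(n)$. It remains to prove the lower bounds for the smaller quantity $n-F_{k,d}(n)$.

**(1)** Let $\lambda$ be constant on $T$. Since $k\ge3$, $D$ is a positive multiple of that constant. Choose the constant so that $D\ge k-2$, and apply Proposition 5(a).

**(2)** Take $\boldsymbol\xi$ from Proposition 8 and put $\lambda_{\mathbf m}=\Gamma\,\mathbb P(\boldsymbol\xi=\mathbf m-\mathbf 1)$. Then $\mu_j=z^{j-d/k}$ and $D>k-2$, so Proposition 5(b) applies.

Suppose now that $d\ge\max(k+2,1.3k)$. If $r=2$, then $k\le6$, so
$$\Gamma\ge\min_{0<t<1}(1+t+t^2)t^{-1/3}=2.07\ldots.$$
If $r\ge3$, then
$$\Gamma\ge\min_{0<t<1}(1+t+t^2+t^3)t^{-0.3}=2.01\ldots.$$

**(3)** Give each of the $k$ elements of $T$ the mass $\sigma$. Then $\mu_1=(k-1)\sigma$, $\mu_2=\sigma$, and $D=(k-1)\sigma\log(k-1)=k-2$. Also
$$\Phi-2=k\sigma-k\sigma\log\sigma-D-2=-\beta_k.$$
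Apply Proposition 5(a). ∎

## 6. Proof of Theorem 3

For a $d$-free integer $u$, put $u^*=\prod_{p\mid u}p^{d-v_p(u)}$. Let $A(n)$ count the pairs $(u,t)$ of positive integers with $u$ $d$-free, $ut^d\le n$ and $u^*t^d\le n$. Let $A_0(n)$ count those with $u=u^*$. Yang and Zhao [12, Proposition 2.2] show that
$$n-f_{2,d}(n)=\tfrac12\big(A(n)+A_0(n)\big).$$
They also show that $F_{2,d}(n)-f_{2,d}(n)$ equals $1$ for odd $d$. For even $d$ it equals the number of squarefree integers up to $n^{2/d}$, which is $6\pi^{-2}n^{2/d}+O(n^{1/d})$.

We have $A_0(n)=\lfloor n^{1/d}\rfloor$ for odd $d$ and $A_0(n)=\lfloor n^{2/d}\rfloor$ for even $d$. So it remains to estimate $A(n)$.

We use the following case of de la Bretèche's Tauberian theorem [1, Théorème 1], in the form in which it is applied in the proof of [2, Theorem 2.1].

> Let $\boldsymbol\alpha\in\mathbb R_{>0}^2$, and let $\ell_1,\dots,\ell_N$ be linear forms with nonnegative coefficients and $\ell_j(\boldsymbol\alpha)=1$. Let $\varphi:\mathbb N^2\to[0,\infty)$. Suppose that its Dirichlet series converges absolutely for $\Re\mathbf s>\boldsymbol\alpha$ and equals $G(\mathbf s)\prod_j\zeta(\ell_j(\mathbf s))$, where $G$ is holomorphic and bounded on $\{\Re\ell_j(\mathbf s)>3/4\text{ for all }j\}$. Then there are a polynomial $P$ and $\vartheta>0$ such that
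> $$\sum_{a,b\le n}\varphi(a,b)=n^{\alpha_1+\alpha_2}\big(P(\log n)+O(n^{-\vartheta})\big).$$

Take $\boldsymbol\alpha=(1/d,1/d)$ and $\ell_j(\mathbf s)=js_1+(d-j)s_2$ for $1\le j\le d-1$. The Dirichlet series for $A(n)$ is
$$\sum_{u,t}(ut^d)^{-s_1}(u^*t^d)^{-s_2}=\zeta\big(\ell_1(\mathbf s)+\ell_{d-1}(\mathbf s)\big)\prod_p\Big(1+\sum_{j=1}^{d-1}p^{-\ell_j(\mathbf s)}\Big).$$
When all $\Re\ell_j(\mathbf s)>3/4$, the first factor is holomorphic and bounded, and
$$\Big(1+\sum_jp^{-\ell_j(\mathbf s)}\Big)\prod_j\big(1-p^{-\ell_j(\mathbf s)}\big)=1+O(p^{-3/2}).$$
The theorem therefore applies, and gives both expansions. Comparison with (1.2) identifies the degree and leading coefficient of each polynomial. ∎
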